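# A short proof of the inverse theorem for the $U^3$ Gowers norm on arbitrary finite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Jamneshan–Tao inverse theorem for the norm $U^3(G)$ on a finite abelian group $G$. The frequencies of the derivatives of a function are extended to a map $G\to\hat G$ that is additive up to boundedly many errors, and this map is then transposed. The argument needs no Plünnecke inequality, no global or local Bogolyubov lemma, and no geometry of numbers. It gives a Bohr set of polynomial radius, where the original radius was exponentially small.

## 1. Introduction

The subject of this paper is the structure of bounded functions with large $U^3$ norm on a finite additive group $G$. Nothing is assumed about the order, rank or torsion of $G$.

### 1.1. The inverse theorem

For $f\colon G\to\mathbb C$, the third Gowers norm is given by
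$$\|f\|_{U^3(G)}^8=\mathbb E_{x\in G,\,h\in G^3}\prod_{\omega\in\{0,1\}^3}\mathcal C^{|\omega|}f(x+\omega\cdot h),$$
where $\mathcal C$ is complex conjugation. We call $f$ *$1$-bounded* if $|f|\le1$. We write $\mathbb T=\mathbb R/\mathbb Z$ and $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to the nearest integer. The dual group $\hat G$ consists of the homomorphisms $x\mapsto\xi\cdot x$ from $G$ to $\mathbb T$.

**Definition 1.1** (Bohr sets and locally quadratic functions).

(i) For non-empty $S\subset\hat G$, put $\|x\|_S=\max_{\xi\in S}\|\xi\cdot x\|$ and $\mathrm{Bohr}(S,\rho)=\{x\in G:\|x\|_S<\rho\}$. This set is *regular* if
$$\big||\mathrm{Bohr}(S,(1+t)\rho)|-|\mathrm{Bohr}(S,\rho)|\big|\le100|S||t|\,|\mathrm{Bohr}(S,\rho)|\quad\text{for } |t|\le\tfrac1{100|S|}.$$

(ii) A function $\phi\colon U\to\mathbb T$ on a subset of an additive group is *locally quadratic* if $\sum_{\omega\in\{0,1\}^3}(-1)^{|\omega|}\phi(x+\omega\cdot h)=0$ whenever all eight points lie in $U$. If $U$ is the whole group, we call $\phi$ *quadratic*.

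**Theorem 1.2** (Inverse theorem, locally quadratic form). *Let $G$ be a finite additive group and $0<\eta\le1/2$. Suppose that $f\colon G\to\mathbb C$ is $1$-bounded and $\|f\|_{U^3(G)}\ge\eta$. Then one can find a regular Bohr set $B=\mathrm{Bohr}(S,\rho)$ with $|S|\ll\eta^{-O(1)}$ and $\eta^{O(1)}\ll\rho\le1/100$, a locally quadratic $\phi\colon B\to\mathbb T$, and a function $\xi\colon G\to\hat G$, such that*
$$\mathbb E_{x\in G}\left|\mathbb E_{z\in B}f(x+z)e(-\phi(z)-\xi(x)\cdot z)\right|\gg\eta^{O(1)}.$$

With the weaker bound $\rho\gg\exp(-\eta^{-O(1)})$, this is the main theorem of Jamneshan and Tao [JT, Theorem 1.6]. Groups of odd order had been treated by Green and Tao [GT1], and $\mathbb F_2^n$ by Samorodnitsky [Sam], both building on Gowers [Go]. Much smaller ranks have been obtained in various settings by inserting stronger sumset theorems into the Green–Tao scheme [San, Le, Ra]. We do not pursue such bounds.

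### 1.2. Comparison with earlier arguments

The proof in [JT] reruns most of [GT1]. The Balog–Szemerédi–Gowers theorem, the Plünnecke inequalities, a random slicing argument and Bogolyubov's lemma produce a locally linear frequency map. A symmetry argument, which uses a second Bogolyubov lemma relative to a Bohr set, leads to a symmetric locally bilinear form. That form is globalised by the discrete John theorem and then integrated one cyclic factor at a time.

We proceed as follows.

1. One Cauchy–Schwarz estimate supplies both the additive quadruples and the input for symmetry (Lemma 2.6).
2. A direct count extends the frequency map, from a dense set, to a map $\psi\colon G\to\hat G$ for which $\psi(x+y)-\psi(x)-\psi(y)$ takes few values (Proposition 2.5). This is all that remains of the sumset theory, and we prove it in full.
3. Those values define a Bohr set, on which $\psi$ has an exactly additive *transpose* $M$, given by an explicit average (Lemma 2.2). This replaces random slicing and Bogolyubov's lemma.
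4. Plancherel's identity on $G$ shows that $M-\psi$ takes few values (Lemma 2.7). This gives symmetry without the local Bogolyubov lemma.
5. A symmetric locally bilinear form can be integrated on any set, with no shrinking (Lemma 2.4). This replaces the discrete John theorem and removes the exponential loss.

Beyond basic Fourier analysis and group theory, the proof of Theorem 1.2 quotes only Bourgain's observation that regular radii are plentiful:

> **(R)** For non-empty $S\subset\hat G$ and $0<t<1$, some $\rho\in[t,2t]$ makes $\mathrm{Bohr}(S,\rho)$ regular [GT1, Lemma 8.2].

Several ingredients have precedents. Maps that are additive up to few errors occur in Ruzsa's reformulations of the polynomial Freiman–Ruzsa conjecture (see [Gr]), and as the $E$-homomorphisms of Milićević [Mi]. The statement in step 2 follows from standard sumset theory. Our proof of it combines the dependent random choice of [Go, Sch], a count of popular differences in the spirit of [Ta], and Ruzsa's covering argument [Ru].

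The closest earlier strategies are those of Manners [Ma] and Green–Tao [GT2, §9], both for cyclic groups of prime order. Each first obtains a map with controlled additive errors and then removes them by a cohomological argument. The change of variables in step 1 comes from the symmetry argument of [GT1]. Step 5 applies the classical splitting of abelian extensions by $\mathbb T$ to a universal ambient group (cf. [TV, §5.5]). The combination of steps 3 and 4, and this use of step 5, appear to be new.

### 1.3. The nilmanifold form

Jamneshan and Tao also express their theorem using the following nilmanifold [JT, Definition 1.9]. Let $H$ be the group of pairs $(\theta,Q)$, where $\theta\in\mathbb R^d$ and $Q$ is a real polynomial on $\mathbb R^d$ of degree at most $2$, with product
$$(\theta,Q)(\theta',Q')=(\theta+\theta',\,Q(\cdot+\theta')+Q').$$
Put $H_0=H$, $H_1=\{\deg Q\le1\}$ and $H_2=\{\theta=0,\ Q\text{ constant}\}$, and let $H_i$ be trivial for $i>2$. Let $\Lambda=\{\theta\in\mathbb Z^d,\ Q(\mathbb Z^d)\subset\mathbb Z\}$. We give $H/\Lambda$ the metric induced by the right-invariant Riemannian metric on $H$ for which the standard and monomial bases are orthonormal at the identity.

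The group $\mathrm{HK}^k(H)\le H^{\{0,1\}^k}$ is generated by the tuples that equal a fixed element of $H_{|\omega_0|}$ on a face $\{\omega\ge\omega_0\}$ and the identity elsewhere. A map $g\colon G\to H/\Lambda$ is *polynomial* if every tuple $(g(x+\omega\cdot h))_{\omega\in\{0,1\}^k}$ is the image of an element of $\mathrm{HK}^k(H)$.

**Theorem 1.3** (Inverse theorem, nilmanifold form). *Under the hypotheses of Theorem 1.2, there are $d\ll\eta^{-O(1)}$, a polynomial map $g\colon G\to H/\Lambda$, and a $1$-bounded $F\colon H/\Lambda\to\mathbb C$ with Lipschitz constant $O(\eta^{-O(1)})$, such that*
$$|\mathbb E_{x\in G}f(x)\overline{F(g(x))}|\gg\exp(-\eta^{-O(1)}).$$

This contains [JT, Theorem 1.10], and hence the $U^3$ case of the qualitative conjecture posed there. For recent work on that conjecture in all degrees, see [CGS]. Section 2 is the entire proof of Theorem 1.2. Section 3 is needed only for Theorem 1.3.

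### 1.4. Notation

Implied constants are absolute, and $N=|G|$. Averages with no stated range are over $G$. We put $\hat F(\xi)=\mathbb E_xF(x)e(-\xi\cdot x)$, and write $kP$ for the $k$-fold sumset of $P$.

For $\theta\in\mathbb T$, let $\{\theta\}$ be its representative in $(-1/2,1/2]$. An integer of absolute value less than $1$ is zero, so
$$\sum_i\pm\theta_i=0\ \text{ and }\ \sum_i\|\theta_i\|<1\quad\Longrightarrow\quad\sum_i\pm\{\theta_i\}=0.\tag{1.1}$$

## 2. The Fourier-analytic argument

### 2.1. Transposition and integration

We start with the two algebraic lemmas.

**Definition 2.1** (Defects and locally bilinear forms).

(i) The *defect* of a map $\psi\colon G\to\hat G$ is $c(x,y)=\psi(x+y)-\psi(x)-\psi(y)$. Its set of values is the *defect set* of $\psi$.

(ii) A map $M$ from a subset $U$ of an additive group to another additive group is *locally additive* if $M(y+z)=My+Mz$ whenever $y,z,y+z\in U$. A map on $U\times U$ is *locally bilinear* if it is locally additive in each variable.

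**Lemma 2.2** (Transposition). *Let $\psi\colon G\to\hat G$ have defect set $D$. Then there is a locally additive $M\colon\mathrm{Bohr}(D,1/4)\to\hat G$ such that*
$$\|Mz\cdot x-\psi(x)\cdot z\|\le\|z\|_D\quad\text{for all }x\in G,\ z\in\mathrm{Bohr}(D,1/4).\tag{2.1}$$

*Proof.* For $z\in\mathrm{Bohr}(D,1/4)$ and $x\in G$, define
$$\ell_z(x)=\mathbb E_w\{c(x,w)\cdot z\}\in\mathbb R,\qquad Mz\cdot x=\psi(x)\cdot z+\ell_z(x)\bmod1.\tag{2.2}$$
The defect satisfies
$$c(x,y)+c(x+y,w)=c(x,y+w)+c(y,w).$$
Evaluate this identity at $z$, lift it to $\mathbb R$ by (1.1), and average over $w$. The result is
$$\{c(x,y)\cdot z\}+\ell_z(x+y)=\ell_z(x)+\ell_z(y).$$
Hence $Mz\cdot x$ is additive in $x$, that is, $Mz\in\hat G$. By (1.1), each $\{c(x,w)\cdot z\}$ is locally additive in $z$, so $M$ is too. Finally, $|\ell_z(x)|\le\|z\|_D$. ∎

**Example 2.3.** If $G=\mathbb F_2^n$, then $\mathrm{Bohr}(D,1/4)=D^\perp$. The map $\psi$ is linear modulo the span of $D$, and $M$ is the usual transpose of this linear map.

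**Lemma 2.4** (Integration on an arbitrary set). *Let $U$ be a subset of an additive group, and let $\beta\colon U\times U\to\mathbb T$ be symmetric and locally bilinear. Then there is $\phi\colon U\to\mathbb T$ such that*
$$\phi(y+z)=\phi(y)+\phi(z)+\beta(y,z)\quad\text{whenever }y,z,y+z\in U.\tag{2.3}$$

*Proof.* Let $K$ be the abelian group with generators $[y]$ for $y\in U$, and relations $[y]+[z]=[y+z]$ for $y,z,y+z\in U$. The bilinear extension of $\beta$ to the free abelian group on $U$ annihilates these relations in each variable. It therefore defines a symmetric bilinear form on $K$, which we still call $\beta$. The operation
$$(v,s)\oplus(w,t)=(v+w,\ s+t+\beta(v,w))$$
makes $K\times\mathbb T$ a group by bilinearity, and an abelian group by symmetry.

Since $\mathbb T$ is divisible, the homomorphism $(0,s)\mapsto s$ extends to a homomorphism $\chi$ from this group to $\mathbb T$. Put $\phi(y)=-\chi([y],0)$. Applying $\chi$ to
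$$([y],0)\oplus([z],0)=([y+z],0)\oplus(0,\beta(y,z))$$
gives (2.3). ∎

### 2.2. Maps with few defects

**Proposition 2.5** (Extension). *Let $0<\kappa\le1/2$, $A_0\subset G$ and $\gamma\colon A_0\to\hat G$. Suppose that the graph $\Gamma$ of $\gamma$ contains at least $\kappa N^3$ solutions of $a_1-a_2=a_3-a_4$. Then there are a set $A\subset A_0$ with $|A|\ge\kappa^2N/2$ and a map $\psi\colon G\to\hat G$ that agrees with $\gamma$ on $A$ and whose defect set has size $O(\kappa^{-O(1)})$.*

*Proof.* For $Y\subset G\times\hat G$, write $r_Y(v)=|Y\cap(Y+v)|/N$, and put $r=r_\Gamma$. As $\Gamma$ is a graph,
$$\sum_{\xi\in\hat G}r(h,\xi)\le1\quad\text{for every }h\in G.\tag{2.4}$$
In particular $r\le1$ and $\sum r\le N$. The hypothesis says that $\sum r^2\ge\kappa N$, so $\sum r^3\ge\kappa^2N$ by Cauchy–Schwarz.

*Step 1: selecting $A$.* Put $X_v=\Gamma\cap(\Gamma+v)$. Two elements $a,a'\in\Gamma$ both lie in $X_v$ for exactly $Nr(a-a')$ values of $v$. Thus
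$$\sum_v\sum_{a,a'\in X_v}\frac1{r(a-a')}=N|\Gamma|^2\le N^3\le\sum_v\frac{|X_v|^3}{\kappa^2N}.$$
Some non-empty $X=X_v$ therefore satisfies
$$1\le\mathbb E_{a,a'\in X}\frac1{r(a-a')}\le\frac{|X|}{\kappa^2N}\le\kappa^{-2}.\tag{2.5}$$
In particular $|X|\ge\kappa^2N$, and so
$$\mathbb E_{a,a'\in X}\frac{r(a-a')}{r_X(a-a')}=\frac N{|X|^2}\sum_{v\in X-X}r(v)\le\kappa^{-4}.$$
Together with (2.5) and Cauchy–Schwarz, this gives $\mathbb E_{a,a'\in X}\,r_X(a-a')^{-1/2}\le\kappa^{-3}$.

Set $\varepsilon=\kappa^6/4$ and $P=\{v:r_X(v)\ge\varepsilon\}$. This set is symmetric and contains $0$. By Markov's inequality, $a-a'\in P$ for at least half of the pairs in $X^2$. Choose $a_0\in X$ with $|X\cap(a_0+P)|\ge|X|/2$, and let $A$ be the projection of $X\cap(a_0+P)$ to $G$. Then $|A|\ge\kappa^2N/2$.

*Step 2: the fibres of $6P$ are small.* Let $v=p_1+\dots+p_6$ with $p_i\in P$. Choose $\mathbf a_i$ independently and uniformly from $X\cap(X+p_i)$. With indices modulo $6$, put
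$$\mathbf v_i=\mathbf a_i-(\mathbf a_{i+1}-p_{i+1}),$$
so that $\mathbf v_1+\dots+\mathbf v_6=v$.

The variables $\mathbf a_i$ and $\mathbf a_{i+1}-p_{i+1}$ are independent, and each is uniform on a subset of $X$ of size at least $\varepsilon N\ge\varepsilon|X|$. By (2.5), $\mathbb E[1/r(\mathbf v_i)]\le(\varepsilon\kappa)^{-2}$. Also, once $\mathbf a_1$ is fixed, the tuple $(\mathbf v_i)$ determines $\mathbf a_2,\dots,\mathbf a_6$. So this tuple takes each value with probability at most $(\varepsilon N)^{-5}$.

Jensen's inequality, for the convex function $(s_1\cdots s_6)^{-1}$ of positive variables, now gives
$$(\varepsilon\kappa)^{12}\le\mathbb E\prod_{i=1}^6r(\mathbf v_i)\le(\varepsilon N)^{-5}\sum_{v_1+\dots+v_6=v}\ \prod_{i=1}^6r(v_i).$$
By (2.4), the right side sums to at most $\varepsilon^{-5}$ as $v$ runs over a fibre $\{h\}\times\hat G$. Hence each fibre contains at most $\varepsilon^{-17}\kappa^{-12}$ points of $6P$.

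*Step 3: covering.* Take a maximal $T\subset G$ such that the sets $t+A$, $t\in T$, are disjoint. Then $|T|\le2\kappa^{-2}$ and $G=T+A-A$. Let $\psi=\gamma$ on $A$. For $x\notin A$, choose a representation $x=t+k-k'$ with $t\in T$ and $k,k'\in A$, and let $\psi(x)=\gamma(k)-\gamma(k')$.

The graph of $\psi$ lies in $T'+2P$, where $T'=(T\times\{0\})\cup\{a_0\}$. Its defect set $D$ therefore satisfies
$$\{0\}\times D\subset(T'-T'-T')+6P.$$
By Step 2, $|D|\le|T'|^3\varepsilon^{-17}\kappa^{-12}$. ∎

### 2.3. Proof of Theorem 1.2

Fix $f$ and $\eta$ as in the theorem. Put $\delta=\eta^8/2$ and $f_h(x)=f(x)\overline{f(x+h)}$. By Plancherel's identity,
$$2\delta\le\|f\|_{U^3(G)}^8=\mathbb E_h\sum_\xi|\widehat{f_h}(\xi)|^4\le\mathbb E_h\max_\xi|\widehat{f_h}(\xi)|.$$
So there are a set $A_0$ with $|A_0|\ge\delta N$, a map $\gamma\colon A_0\to\hat G$, and complex numbers $b(h)$ of modulus $1$, such that
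$$b(h)\,\mathbb E_xf(x)\overline{f(x+h)}e(\gamma(h)\cdot x)\ge\delta\quad\text{for all }h\in A_0.\tag{2.6}$$

We will use the next lemma twice.

**Lemma 2.6** (Cauchy–Schwarz estimate). *Let $A\subset A_0$ have size $\alpha N$. There is a $1$-bounded $u\colon A\to\mathbb C$ for which the function*
$$q(h,\xi)=\Big|\frac1N\sum_{k\in A}u(k)e(\xi\cdot k-\gamma(k)\cdot h)\Big|$$
*on $G\times\hat G$ satisfies*
$$\frac1N\sum_{h\in A}q(h,\gamma(h))\ge\alpha^2\delta^2,\qquad\sum_{\xi\in\hat G}q(h,\xi)^2\le1\quad(h\in G).$$

*Proof.* The second bound holds for every $1$-bounded $u$, by Plancherel. For the first, sum (2.6) over $A$ and remove $f(x)$ by Cauchy–Schwarz:
$$\alpha^2\delta^2\le\frac1{N^2}\sum_{h,k\in A}\mathbb E_x\,b(k)\overline{b(h)}f(x+h)\overline{f(x+k)}e\big((\gamma(k)-\gamma(h))\cdot x\big).$$
After the substitution $x=w-h-k$, the right side becomes
$$\mathbb E_w\frac1{N^2}\sum_{h,k\in A}u_w(k)\overline{u_w(h)}\,e(\gamma(h)\cdot k-\gamma(k)\cdot h),$$
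where $u_w(k)=b(k)f(w-k)e(\gamma(k)\cdot(w-k))$. Take $u=u_w$ for a $w$ that maximises the modulus of the double sum, and apply the triangle inequality in $h$. ∎

First apply the lemma to $A_0$ itself. Hölder's inequality gives $\mathbb E_h\sum_\xi q(h,\xi)^4\ge\delta^{16}$. Expanding the fourth power and using orthogonality in $h$ and $\xi$, the left side is at most $N^{-3}$ times the number of $(k_1,k_2,k_3,k_4)\in A_0^4$ with
$$k_1-k_2=k_3-k_4,\qquad\gamma(k_1)-\gamma(k_2)=\gamma(k_3)-\gamma(k_4).$$
So Proposition 2.5 applies with $\kappa=\delta^{16}$.

From now on, $A$ and $\psi$ are as provided by that proposition, $c$ and $D$ are the defect and defect set of $\psi$, and $M$ is its transpose (2.2). Put
$$\alpha=|A|/N,\qquad\tau=\alpha^2\delta^2,\qquad\sigma=\tau/100.$$
These three quantities are $\gg\eta^{O(1)}$, and $|D|\ll\eta^{-O(1)}$.

**Lemma 2.7** (Symmetry). *The set $D'=\{Mz-\psi(z):z\in\mathrm{Bohr}(D,\sigma)\}$ has at most $4|D|/\tau^2$ elements.*

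*Proof.* Let $q$ be given by Lemma 2.6 for the set $A$. Since $\psi=\gamma$ on $A$, we have $\mathbb E_hq(h,\psi(h))\ge\tau$.

Let $\zeta=Mz-\psi(z)$ with $z\in\mathrm{Bohr}(D,\sigma)$. Translating the argument of $q$ by $(z,Mz)$ multiplies its $k$th summand by $e(Mz\cdot k-\psi(k)\cdot z)$. By (2.1), this factor is within $2\pi\sigma\le\tau/2$ of $1$. Hence
$$\mathbb E_h\,q(h+z,\psi(h)+Mz)\ge\tau/2.$$
Now $\psi(h)+Mz=\psi(h+z)+\zeta-c(h,z)$, and $c(h,z)\in D$. By Cauchy–Schwarz and a shift of $h$,
$$\sum_{\lambda\in D}\mathbb E_h\,q(h,\psi(h)+\zeta-\lambda)^2\ge\tau^2/4.$$
This holds for every $\zeta\in D'$. By Lemma 2.6, the left side sums to at most $|D|$ over all $\zeta\in\hat G$. ∎

**The quadratic phase.** Put $S=D\cup D'$, $d=|S|\ll\eta^{-O(1)}$ and $U=\mathrm{Bohr}(S,\sigma)$. For $y,z\in U$, both $Mz\cdot y$ and $My\cdot z$ are within $\sigma$ of $\psi(y)\cdot z$. The first assertion is (2.1), and the second holds because $My-\psi(y)\in S$. As in [JT], we take their midpoint
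$$\beta(y,z)=Mz\cdot y+\tfrac12\{My\cdot z-Mz\cdot y\}\bmod1.$$
The real number in braces has size at most $2\sigma$, so by (1.1) it is antisymmetric and locally bilinear in $(y,z)$. Thus $\beta$ is symmetric and locally bilinear on $U\times U$, and
$$\|\beta(y,z)-\psi(y)\cdot z\|\le2\sigma.\tag{2.7}$$
Let $\phi\colon U\to\mathbb T$ be any function obeying (2.3). One exists by Lemma 2.4.

By (R), choose regular Bohr sets $B_1=\mathrm{Bohr}(S,\rho_1)$ and $B=\mathrm{Bohr}(S,\rho)$ with
$$\frac\sigma4\le\rho_1\le\frac\sigma2,\qquad\frac{\rho_1}{200d}\le\rho\le\frac{\rho_1}{100d}.$$
Then $\eta^{O(1)}\ll\rho\le1/100$. The sets $B-B$ and $B_1+B$ lie in $U$, and $|B_1+B|\le2|B_1|$ by regularity.

If $x,x+h,x+k,x+h+k\in B$, then $h,k\in U$, and (2.3) gives
$$\phi(x+h+k)-\phi(x+k)-\phi(x+h)+\phi(x)=\beta(x+k,h)-\beta(x,h)=\beta(k,h).$$
This does not depend on $x$, so $\phi$ is locally quadratic on $B$.

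**The correlation.** Redefine $b$ to be zero outside $A$. By (2.6),
$$\alpha\delta\le\mathbb E_{x,h}\,b(h)f(x)\overline{f(x+h)}e(\psi(h)\cdot x).$$
Replace $(x,h)$ by $(x+z,h+y)$, and average over $y\in B_1$ and $z\in B$. Since $c(h,y)\in S$, equations (2.7) and (2.3) show that $\psi(h+y)\cdot z$ is within $3\sigma$ of
$$\psi(h)\cdot z+\phi(y+z)-\phi(y)-\phi(z).$$
Making this replacement costs at most $6\pi\sigma\le\alpha\delta/2$. We obtain
$$\frac{\alpha\delta}2\le\mathbb E_{x,h}\left|\mathbb E_{y\in B_1,\,z\in B}F_1(y)F_2(y+z)f(x+z)e(-\phi(z))\right|,\tag{2.8}$$
where, suppressing the dependence on $x$ and $h$,
$$F_1(y)=b(h+y)e\big(\psi(h+y)\cdot x-\psi(h)\cdot y-\phi(y)\big),$$
$$F_2(w)=\overline{f(x+h+w)}\,e\big(\psi(h)\cdot w+\phi(w)\big).$$
We set $F_1=0$ outside $B_1$ and $F_2=0$ outside $B_1+B$.

We finish as in [GT1, Lemma 4.4]. By Fourier inversion for $F_2$, the inner average in (2.8) equals
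$$\frac N{|B_1|}\sum_\xi\widehat{F_1}(\xi)\widehat{F_2}(-\xi)\ \mathbb E_{z\in B}f(x+z)e(-\phi(z)-\xi\cdot z).$$
Cauchy–Schwarz and Plancherel give
$$\frac N{|B_1|}\sum_\xi|\widehat{F_1}(\xi)\widehat{F_2}(-\xi)|\le\left(\frac{|B_1+B|}{|B_1|}\right)^{1/2}\le\sqrt2.$$
Therefore
$$\mathbb E_x\max_{\xi\in\hat G}\left|\mathbb E_{z\in B}f(x+z)e(-\phi(z)-\xi\cdot z)\right|\ge\frac{\alpha\delta}3\gg\eta^{O(1)}.\tag{2.9}$$
Choosing a maximiser $\xi(x)$ for each $x$ proves Theorem 1.2. ∎

## 3. Passing to a nilmanifold

We keep the notation of Section 2.3 and prove Theorem 1.3. The group $G_S$ below, and the construction of $g$ and $F$, are taken from [JT, §§2–3]. The difference is that the explicit formula (2.2) lets us lift $\phi$ without shrinking $B$.

Let
$$G_S=\{(z,\theta)\in G\times\mathbb R^S:\theta_\xi=\xi\cdot z\bmod1\text{ for all }\xi\in S\}.$$
This group contains $\{0\}\times\mathbb Z^S$ with finite index, so it is finitely generated. For $z\in U$, put $\theta(z)=(\{\xi\cdot z\})_{\xi\in S}$ and $\tilde z=(z,\theta(z))$. By (1.1), the map $z\mapsto\tilde z$ is locally additive.

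**Lemma 3.1** (Lifting the phase). *The function $\phi$ in Section 2.3 can be chosen so that $\phi(z)=\Phi(\tilde z)$ for all $z\in B$, where $\Phi\colon G_S\to\mathbb T$ is quadratic.*

*Proof.* By (2.2) and the definition of $\beta$, for $y,z\in U$ we have
$$\beta(y,z)=\psi(y)\cdot z+\tfrac12\{(My-\psi(y))\cdot z\}+\tfrac12\mathbb E_w\{c(y,w)\cdot z\}\bmod1.$$
For fixed $y$, the last two terms are a real linear function of $\theta(z)$. Thus $\beta(y,\cdot)$ respects every integer relation among the elements $\tilde z$. By symmetry, $\beta$ extends to a symmetric bilinear form on the subgroup $L\le G_S$ that they generate.

Apply Lemma 2.4 to the whole of $L$, obtaining $\tilde\phi\colon L\to\mathbb T$. Its second differences are constant, so it is quadratic. The function $\phi(z)=\tilde\phi(\tilde z)$ obeys (2.3) on $U$.

Let $W$ be the real span of $\theta(B)$, and let $L'=G_S\cap(G\times W)$. Choose $z_1,\dots,z_m\in B$, with $m\le d$, such that the $\theta(z_i)$ form a basis of $W$. From any element of $L'$ we can subtract an integer combination of the $\tilde z_i$ to leave a pair $(z,\theta)$ with $\|\theta\|_\infty\le d\rho<\sigma$. Such a pair equals $\tilde z$ with $z\in U$. Hence $L'\subset L$.

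The quotient $G_S/L'$ is finitely generated and embeds in $\mathbb R^S/W$, so it is free. There is therefore a homomorphism $p\colon G_S\to L'$ that is the identity on $L'$. Take $\Phi=\tilde\phi\circ p$. ∎

*Proof of Theorem 1.3.* Identify $\mathbb R^S$ with $\mathbb R^d$, and put $\nu=\alpha\delta/3$. By (2.9), after adding an element of $\hat G$ to $\Phi$, there is $x_0\in G$ with
$$\Big|\sum_{z\in B}f(x_0+z)e(-\Phi(\tilde z))\Big|\ge\nu|B|.$$
Choose $\varphi\colon\mathbb R^d\to[0,1]$, with Lipschitz constant $O(\eta^{-O(1)})$, that equals $1$ for $\|\theta\|_\infty\le\rho$ and vanishes for $\|\theta\|_\infty\ge(1+\frac\nu{200d})\rho$. The regularity of $B$, and the pigeonhole bound $|B|\ge\rho^dN$ [TV, §4.4], give
$$\Big|\sum_{(z,\theta)\in G_S}f(x_0+z)\varphi(\theta)e(-\Phi(z,\theta))\Big|\ge\frac\nu2|B|\gg\exp(-\eta^{-O(1)})N.\tag{3.1}$$

By Newton's interpolation formula, a quadratic map $\mathbb Z^m\to\mathbb T$ is the reduction of a real polynomial of degree at most $2$. Given $z\in G$, we can thus choose $(z,\theta)\in G_S$ and such a polynomial $Q$ with $Q(n)=\Phi(z,\theta+n)\bmod1$ for $n\in\mathbb Z^d$. Put $g_0(z)=(\theta,Q)\Lambda$. Any other choice has the form
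$$(\theta+n,\ Q(\cdot+n)+R)=(\theta,Q)(n,R)$$
with $(n,R)\in\Lambda$, so $g_0$ is well defined.

To see that $g_0$ is polynomial, lift $x,h_1,\dots,h_k\in G$ to $v_0,\dots,v_k\in G_S$, with real components $\theta_0,\dots,\theta_k$. Take a real polynomial $Q(m,n)$ of degree at most $2$ that reduces to $\Phi(v_0+\sum_im_iv_i+(0,n))$ on $\mathbb Z^k\times\mathbb Z^d$. For $\omega\in\{0,1\}^k$,
$$g_0(x+\omega\cdot h)=\Big(\theta_0+\sum_i\omega_i\theta_i,\,0\Big)\big(0,Q(\omega,\cdot)\big)\Lambda.$$
Here $Q(\omega,\cdot)=Q_0+\sum_i\omega_iQ_i+\sum_{i<j}\omega_i\omega_jQ_{ij}$, where $Q_0,Q_i,Q_{ij}$ have degrees at most $2,1,0$ respectively. As tuples indexed by $\omega$, both factors are therefore products of generators of $\mathrm{HK}^k(H)$.

Finally, define
$$F((\theta,Q)\Lambda)=\sum_{n\in\mathbb Z^d}\varphi(\theta+n)e(Q(n)).$$
The sum is unchanged under right multiplication by $\Lambda$, and it has at most one non-zero term. Left multiplication by $(\theta',Q')$ replaces its terms by $\varphi(\theta'+\theta+n)e(Q'(\theta+n)+Q(n))$. For $(\theta',Q')$ near the identity, only a term with $\|\theta+n\|_\infty<1/2$ can contribute. So $F$ changes by at most $O(\eta^{-O(1)})$ times the largest coordinate of $(\theta',Q')$ in absolute value. Since the metric is right-invariant, this is the required Lipschitz bound.

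By construction,
$$F(g_0(z))=\sum_{\theta:\,(z,\theta)\in G_S}\varphi(\theta)e(\Phi(z,\theta)).$$
The theorem now follows from (3.1) with $g(x)=g_0(x-x_0)$. ∎
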